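\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbf Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ot}{\widetilde O^+}
\newcommand{\lb}[1]{\langle #1\rangle}
\newcommand{\cf}[2]{(\mathrm{#1};\,#2)}

\begin{document}
\title{Kodaira dimension of moduli of special $K3^{[2]}$-fourfolds of degree 2: the small discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the special divisors $\M_d$ in the moduli space of $K3^{[2]}$-fourfolds of degree $2$, which Petok showed to be of general type for $d>224$. For every $d\neq122,138$ we decide whether $\M_d$ is of general type, and for every $d$ we decide whether it is uniruled. We also prove that $\M_{84}$, $\M_{88}$ and $\M_{98}$ have Kodaira dimension zero. This determines the Kodaira dimension for all but six discriminants.
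\end{abstract}
\maketitle

\section{Introduction}

Let $\M$ be the $20$-dimensional moduli space of hyperk\"ahler fourfolds of $K3^{[2]}$-type with a polarization of degree $2$. Its Noether--Lefschetz locus is a union of special divisors $\M_d$ with $d\equiv0,2,4\bmod 8$, introduced by Debarre, Iliev and Manivel in their study of Gushel--Mukai fourfolds \cite{DIM}. When $\M_d$ has two components they are birational, and we write $\M_d$ for either one. This paper concerns the birational type of $\M_d$ for small $d$.

\subsection{Statement of main theorem}
Petok \cite[Theorem 1.1]{Pe} proved that $\M_d$ is of general type for all $d\geq116$ outside the list
\begin{equation}\label{eq:petok}
122,\,124,\,128,\,130,\,136,\,138,\,140,\,170,\,172,\,176,\,186,\,200,\,204,\,220,\,224.
\end{equation}
He also proved $\kappa(\M_d)\ge0$ for several further $d$, and noted that $\kappa(\M_d)=-\infty$ for $d=4,10,20,26,34,44$. His results say nothing about $34$ discriminants.

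\begin{theorem}\label{thm:main}
Suppose that $\M_d$ is nonempty.
\begin{enumerate}
\item $\M_d$ is uniruled if and only if $d\leq82$ or $d\in\{90,92,108,112\}$.
\item If $d\in\{84,88,98\}$, then $\kappa(\M_d)=0$.
\item If $d\in\{96,104,106,124\}$, then $\kappa(\M_d)\geq0$, but $\M_d$ is not of general type.
\item We have $\kappa(\M_{122})\geq2$ and $\kappa(\M_{138})\geq3$.
\item In all other cases, that is, for $d\in\{100,114,116,120\}$ and for $d\geq128$ with $d\neq138$, the variety $\M_d$ is of general type.
\end{enumerate}
\end{theorem}

We have not found the exact Kodaira dimension in the six cases of (3) and (4). In particular, we do not know whether $\M_{122}$ and $\M_{138}$ are of general type.

The main work is to bound $\kappa$ from above. A pluricanonical form is a modular form that vanishes on the mirrors of the $(-2)$-reflections. We restrict its leading Fourier--Jacobi coefficient to curves given by the sections of rational elliptic surfaces. This bounds its weight from below, and it forces zeros along certain other divisors.

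\subsection{Relationship to earlier work}
Our lower bounds on $\kappa$ use the quasi-pullback method of Gritsenko, Hulek and Sankaran \cite{GHS07,GHS13}, as does \cite{Pe}; the new general type cases come from forms of even weight. For $d=100,130,170$, the variety $\M_d$ is birational to the moduli space of K3 surfaces of degree $d$, so these cases also follow from \cite{GHS07}.

Staglian\`o \cite{St} proved that the loci of Gushel--Mukai fourfolds of discriminant at most $26$ are uniruled. Uniruledness criteria based on volumes of Heegner divisors appear in \cite{Pet,BBFW}. Our volume estimate in \S\ref{ss:zero} is related to the use of such volumes in \cite{BFZ} to prove extremality of divisors. Bounding modular forms by weak Jacobi forms goes back to Aoki \cite{Ao}. The link between $E_8$ Jacobi forms and rational elliptic surfaces is familiar from work of Looijenga and of Sakai. Our families of sections are degenerate versions of the spectral covers of \cite{FMW}.

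\subsection{Overview}
In \S\ref{s:basic} we fix notation, and in \S\ref{s:emb} we construct cusp forms. The inequalities behind the upper bounds are proved in \S\ref{s:gen}. In \S\ref{s:spec} we apply them to explicit data, all of which are printed, and prove Theorem~\ref{thm:main}.

\section{Basic notions and definitions}\label{s:basic}

\subsection{Lattices}
Let $M_d$ be the even lattice with a basis $r_1,r_2,r_3$ such that $r_1,r_2$ are orthogonal of square $-2$ and the projection $v$ of $r_3$ to $\lb{r_1,r_2}^\perp$ has $v^2=d/4$. These conditions determine $M_d$. Put $L_d=M_d\oplus U\oplus E_8(-1)^{2}$. Then $\M_d$ is birational to the $19$-dimensional quotient $\Ot(L_d)\backslash\Omega^+_{L_d}$ of the period domain by the stable orthogonal group \cite[\S\S2.4, 3]{Pe}.

For a positive definite even lattice $S$, put $L(S)=U^2\oplus S(-1)$. Suppose that $M_d$ is primitively embedded in an even unimodular lattice $\LL$ of signature $(18,2)$, with complement $S$. Then $L(S)\cong L_d$, by an isometry inducing the natural identification of discriminant forms \cite[Theorem 1.14.2]{Ni}. Hence every $y\in\LL$ gives a vector of $S^\vee\subset L_d^\vee$. The \emph{label} of $y$ is
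\[
\lb{n,j},\qquad n=y^2+\tfrac12(y,r_1)^2+\tfrac12(y,r_2)^2,\quad j=|(y,v)|.
\]
The image of $y$ in $S^\vee$ has square $\delta/d$, where $\delta=dn-4j^2$. The label determines the class of $y$ in $L_d^\vee/L_d$ up to sign, except that for $4\mid d$ and $n\notin\Z$ one must also know which $(y,r_i)$ is odd. A vector of $L_d^\vee$ with the same square and class as the image of $y$ is given the same label and the same $\delta$. If $\ell\in L_d^\vee$ is primitive, then $\delta=|\det\ell^\perp|$.

We often use \emph{Eichler's criterion}: if $U^2\subset L$, then primitive vectors of $L^\vee$ with the same square and the same class are $\Ot(L)$-equivalent (see \cite{GHS13}).

\subsection{Orthogonal modular varieties}
A \emph{mirror} is a divisor $r^\perp\subset\Omega_L^+$ with $r\in L$ and $r^2=-2$. A \emph{form of type $(k,m)$} on $L$ is a nonzero modular form of weight $k$ and trivial character for $\Ot(L)$ that vanishes to order at least $m$ on every mirror.

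Suppose that such a form vanishes to order exactly $a$ along $\ell^\perp$. Divide it by $(\ell,\cdot)^a$ and restrict. The resulting \emph{quasi-pullback} is a form of type $(k+a,m)$ on the lattice $\ell^\perp$. Along the trace of any other hyperplane it vanishes at least to the order of the original form.

\begin{lemma}\label{lem:slope}
Suppose that $k\geq sm$ for all forms of type $(k,m)$ on $L_d$. If $s\geq19$, then $\M_d$ is not of general type. If $s>19$, then $\M_d$ is uniruled.
\end{lemma}
\begin{proof}
Let $X$ be a resolution of the Baily--Borel compactification. The Hodge class $\lambda$ is big on $X$. The quotient map ramifies along the mirrors, so for $\epsilon\in\mathbf Q$ and sufficiently divisible $m$, a nonzero section of $m(K_X+\epsilon\lambda)$ gives a form of type $((19+\epsilon)m,m)$. If $K_X$ is big, such sections exist for some $\epsilon<0$. If $X$ is not uniruled, then $K_X$ is pseudoeffective \cite{BDPP}, and they exist for every $\epsilon>0$.
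\end{proof}

\section{Constructing embeddings}\label{s:emb}

Let $I$ be the even sublattice of $\Z^{1,7}$, where $(a;b_1,\dots,b_7)^2=a^2-\sum b_i^2$. The vectors of $I^\vee$ have all coordinates in $\Z$ or all in $\frac12+\Z$. Gluing $I$ to $\lb{r_1,r_2}$ gives $U\oplus E_8(-1)$. So a primitive $\eta\in I^\vee$ of square $d/4$ defines a primitive embedding $L_d\subset U^2\oplus E_8(-1)^3$ with complement $K=I\cap\eta^\perp$.

Let $2N>0$ be the number of roots of $K$. The quasi-pullback $\Phi_\eta$ of the Borcherds form $\Phi_{12}$ is a cusp form of weight $12+N$ and character $\det$ for $\Ot(L_d)$ \cite[Theorem 8.2]{GHS13}. The form $\Phi_{12}$ vanishes exactly on the mirrors, to order one. Therefore, if $\ell$ is primitive with label $\lb{n,j}$ and $\delta>d/2$, then
\begin{equation}\label{eq:mult}
\operatorname{ord}_{\ell^\perp}\Phi_\eta=\#\{x:\ x^2=n-2,\ (x,\eta)=j\},
\end{equation}
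where $x$ runs over the coset of $I$ in $I^\vee$ determined by $\ell$.

We take $\eta$ in the chamber $b_1\geq\dots\geq b_7\geq0$, $a\geq b_1+b_2+b_3$ of the reflection group of $\Z^{1,7}$. The roots of $K$ are then generated by the simple roots orthogonal to $\eta$. Also, on each orbit of vectors $x$ in the closed positive cone, $(x,\eta)$ is smallest at the vector in the chamber. Thus $N$ and \eqref{eq:mult} are easily computed. Exponents below denote repeated entries.

\begin{center}\small
\begin{tabular}{rlc|rlc|rlc}
$d$&$\eta$&$N$&$d$&$\eta$&$N$&$d$&$2\eta$&$N$\\\hline
84&$(6;2^3,1^3,0)$&7&140&$(7;2^3,1^2,0^2)$&6&98&$(13;5^2,3^2,1^3)$&7\\
88&$(6;2^3,1^2,0^2)$&7&172&$(8;3^2,1^3,0^2)$&6&106&$(13;5,3^4,1^2)$&7\\
96&$(6;2^2,1^4,0)$&7&176&$(8;3,2^2,1^3,0)$&4&114&$(13;5,3^3,1^3)$&6\\
100&$(6;2^2,1^3,0^2)$&6&200&$(9;3^2,2^3,1,0)$&4&130&$(15;5^3,3^2,1^2)$&6\\
104&$(7;3,2^3,1^2,0)$&7&204&$(9;3^2,2^3,0^2)$&6&170&$(17;7,5^2,3^2,1^2)$&4\\
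124&$(7;2^4,1^2,0)$&7&220&$(10;5,3,2^2,1^3)$&6&186&$(17;7,5,3^3,1^2)$&4\\
128&$(7;3,2,1^4,0)$&6&224&$(10;5,3,2^2,1^2,0)$&4\\
136&$(7;2^3,1^3,0)$&6&&&
\end{tabular}
\end{center}

\begin{proposition}\label{prop:lower}
We have $\kappa(\M_d)\geq0$ in cases \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:main}. Parts \textup{(4)} and \textup{(5)} hold.
\end{proposition}
\begin{proof}
A cusp form of weight $19$ and character $\det$ gives a canonical form on a smooth projective model \cite[Theorem 1.1]{GHS07}. The entries with $N=7$ therefore prove the first claim.

For (5), Petok's theorem leaves only the entries with $N<7$. In these cases $\Ot(L_d)$ has no irregular cusps. So it suffices to show that $\Phi_\eta$, which has weight less than $19$, vanishes on the ramification divisor \cite[Proposition 1.1, Theorem 1.2]{Ma}. This divisor is the union of the $r^\perp$ for which the reflection $\sigma_r$ or $-\sigma_r$ lies in $\Ot(L_d)$ \cite[Corollary 2.13]{GHS07}. In the first case the character forces vanishing.

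In the second case, extend $-\sigma_r$ by the identity on $K$. The fixed lattice $K'$ is the saturation of $K+\Z r$. It is $2$-elementary of rank $8$, and its discriminant group, being that of $r^\perp\subset L_d$, has at most four generators. An anisotropic $2$-elementary discriminant form of signature $0\bmod8$ is trivial. So $K'$ is the kernel of at most two sign characters of $E_8(-1)$. A nontrivial sign character sums to $\pm16$ over the $240$ roots, so $K'$ has at least $48$ roots. One of them lies outside $K$, and hence $\Phi_\eta$ vanishes on $r^\perp$.

For (4) we use the following vectors $2\eta_0,2\eta_1,\dots$, all with $N=7$:
\begin{align*}
d=122:&\quad(15;7,5,3^3,1^2),\ (15;5^3,3^3,1),\ (13;5,3^2,1^4);\\
d=138:&\quad(15;5^3,3,1^3),\ (15;7,5,3,1^4),\ (15;5^2,3^4,1),\ (15;7,3^4,1^2).
\end{align*}
Let $\ell_1,\ell_2,\dots$ have labels $\lb{\frac52,5},\lb{3,\frac{13}2}$ for $d=122$, and $\lb{4,9},\lb{\frac52,\frac{11}2},\lb{2,4}$ for $d=138$. By \eqref{eq:mult}, the matrix of orders of the functions $\Phi_{\eta_i}/\Phi_{\eta_0}$ along the $\ell_j^\perp$ is triangular with nonzero diagonal.

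We may choose the $\ell_j$ successively, as part of a basis of $L_d^\vee$, with $|(\ell_i,\ell_j)|\leq\frac12$ for $i\neq j$. Indeed, at each step the orthogonal complement contains $U^2$ \cite[Corollary 1.13.5]{Ni}. Up to signs off the diagonal, their Gram matrix multiplied by $-d$ is
\[
\begin{pmatrix}205&53\\53&197\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}228&60&6\\60&224&50\\6&50&212\end{pmatrix}.
\]
The only nonzero vectors in their span with square at least $-2$ are the $\pm\ell_j$. So near a general point of $\bigcap\ell_j^\perp$, our functions are units times monomials in the $\ell_j$, with independent exponents. They are therefore algebraically independent.
\end{proof}

\section{Constructing curves: generalities}\label{s:gen}

\subsection{Weak Jacobi forms}
Let $S$ be a positive definite even lattice and let $\xi\colon S^\vee\to E_8$ be a group homomorphism. We consider weak Jacobi forms $\psi(\tau,z)$, $z\in S\otimes\mathbf C$, whose index may be any even symmetric bilinear form on $S$. If $\psi$ has weight $k$ and index $\sum n_y\,y\otimes y$, with $0\ne y\in S^\vee$ and $n_y\in\Z$, put
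\[
\deg\psi=k+\tfrac12\sum n_y\,\xi(y)^2.
\]
This does not depend on how the index is written. Let $\varphi$ be the classical weak Jacobi form of weight $-2$ and index $1$, whose divisor is twice the zero section. Then $\varphi_y=\varphi(\tau,(y,z))$ has index $2y\otimes y$ and degree $\xi(y)^2-2$.

A \emph{star} is a set of roots $\alpha\in S$ such that $\xi(\alpha)^2=4$, and such that $(\alpha,\alpha')=1$ and $\xi(\alpha-\alpha')^2=2$ for $\alpha\ne\alpha'$. Fix mutually orthogonal stars with $\rho$ roots in all, and let $W$ be the group generated by their reflections. We call these data \emph{free} if $\xi$ is injective on $(S^\vee)^W$.

\begin{proposition}\label{prop:jacobi}
For free data, every nonzero weak Jacobi form $\psi$ with $W$-invariant divisor has $\deg\psi\geq0$.
\end{proposition}
\begin{proof}
We use induction on $\rho$. Suppose that $\rho=0$, so that $\xi$ is injective. Take a general elliptic curve $E$ and a general $\chi\in\operatorname{Hom}(E_8,E)$. Then $\chi\circ\xi$ is a general point of $E\otimes S$, so $\psi$ does not vanish there.

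Embed $E$ as a plane cubic and blow up eight of its points, chosen so that restriction from the orthogonal complement $E_8(-1)$ of the canonical class to $\operatorname{Pic}^0E$ is $\chi$. The anticanonical pencil gives a rational elliptic surface with twelve nodal fibres and with $E$ as a fibre. Its Mordell--Weil lattice is $E_8$, and it specializes to $E$ by $\chi$. The Hodge bundle has degree $1$, and a section $x\neq0$ meets the zero section in $\frac12x^2-1$ points \cite{Sh}.

The quotient $\psi^2/\prod\varphi_y^{n_y}$ has index zero. Evaluate it on the sections given by $\xi$. We obtain a nonzero meromorphic section of a line bundle of degree $2k+2\sum n_y$ on $\mathbf P^1$. Sections meet the nodal fibres in smooth points, where weak Jacobi forms are holomorphic. Hence $2k+2\sum n_y\geq-\sum n_y(\xi(y)^2-2)$, which says that $\deg\psi\geq0$.

Now let $\rho>0$. Remove a root $\alpha$ from its star, and let $W'$ be the smaller group. If the smaller data are free, we are done. Otherwise the kernel of $\xi$ on $(S^\vee)^{W'}$ is generated by a primitive vector $\ell$ with $c=(\ell,\alpha)\neq0$. The orbit $W\ell$ consists of $\ell$, of $\ell-c\alpha$, and of the $\ell-c(\alpha-\alpha')$ for the other roots $\alpha'$ of the star. Applying $\xi$ shows that no two of these are opposite, and that
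\[
\sum_{y\in W\ell}\deg\varphi_y\geq-2+(4c^2-2)\geq0.
\]
Let $a$ be the order of $\psi$ along $(\ell,z)=0$. Then $\psi^2/\prod_{y\in W\ell}\varphi_y^a$ is a weak Jacobi form of degree at most $2\deg\psi$. Its restriction to $\ell^\perp$ is nonzero, has the same degree, and has $W'$-invariant divisor. The data induced on $(\ell^\perp)^\vee=S^\vee/\Z\ell$ are free, so induction applies.
\end{proof}

Let $\|\xi\|^2$ be the sum of $\xi(e)^2$ over an orthonormal basis of $S\otimes\mathbf R$. For primitive $y\in S^\vee$, define the integer
\[
g(y)=\sum_{y'\in(\pm Wy)/\pm1}\bigl(\tfrac12\xi(y')^2-1\bigr).
\]

\begin{cor}\label{cor:weight}
Suppose that the data are free and that $\|\xi\|^2=24$. Let $y_i\in S^\vee$ be primitive vectors in distinct orbits of $\pm W$, none of them a root of $W$. If a form $F$ of type $(k,m)$ on $L(S)$ vanishes to order at least $a_i$ along $y_i^\perp$, then
\[
k\geq(12+\rho)m+\sum g(y_i)a_i.
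\]
\end{cor}
\begin{proof}
Use tube coordinates $(\tau,z,\tau')$, with $q=e^{2\pi i\tau}$ and $q'=e^{2\pi i\tau'}$. The exchange of $\tau$ and $\tau'$ is a $(-2)$-reflection. So $F=(q-q')^mG$, where $G$ is symmetric up to sign. If $t$ is the order of $G$ in $q'$, then the coefficient of $q'^t$ in $F$ is nonzero and divisible by $q^{t+m}$.

Divide this coefficient by $\Delta(\tau)^{t+m}$. We get a weak Jacobi form $\psi$ of weight $k-12(t+m)$, whose index is $t$ times the form of $S$. Thus $\deg\psi=k-12m$. Now divide $\psi^2$ by $\varphi_y^{a_i}$ for $y\in(\pm Wy_i)/\pm1$, and by $\varphi_r^m$ for the positive roots $r$ of $W$. Since $\sum_r\deg\varphi_r=2\rho$, Proposition~\ref{prop:jacobi} gives the claim.
\end{proof}

\subsection{Configurations}
Let $P$ and $Q$ be disjoint sets of ten points each. Let $\LL$ consist of the triples $(y;s,t)$, where $y\colon P\sqcup Q\to\Z$ is taken modulo $1_P$ and $1_Q$, where $s,t\in\Z$, and where the sums $y(P)$, $y(Q)$ satisfy
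\[
y(P)\equiv2y(Q)\bmod5,\qquad s\equiv y(P),\quad t\equiv y(Q)\bmod 2.
\]
With the quadratic form
\[
(y;s,t)^2=\sum_e y(e)^2-\tfrac1{10}\bigl(y(P)^2+y(Q)^2\bigr)-\tfrac12(s^2+t^2),
\]
the lattice $\LL$ is even and unimodular of signature $(18,2)$. We put $e_1=(0;2,0)$ and $e_2=(0;0,2)$. If $s,t$ are omitted, they lie in $\{0,1\}$.

Let $a_1,\dots,a_4$ and $b_1,\dots,b_4$ be bases of two orthogonal copies of $A_4^\vee$, with squares $\frac45$ and mutual products $-\frac15$. For $c\in\Z^4$ write $c(a)=\sum c_ia_i$ and $|c|=\sum c_i$. We realize $E_8$ as the set of vectors $c(a)+c'(b)$ with $|c'|\equiv2|c|\bmod5$.

A \emph{pattern} is one of the following lists of pairs $(n;c)$. Missing entries of $c$ are zero.
\begin{center}\small
\begin{tabular}{rlll}
I&$(5;2,1,1,1)$&$(5;-2,-1,-1,-1)$\\
II&$(5;-1,1)$&$(5;1,-1)$\\
III&$(2;1,0,0)$&$(4;0,1,1)$&$(4;-1,-1,-1)$\\
IV&$(4;1,1,0,0)$&$(4;0,0,1,1)$&$(2;-1,-1,-1,-1)$\\
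V&$(3;-1,0,0,0)$&$(2;-1,-1,-1,-1)$&$(5;2,1,1,1)$\\
VI&$(2;1,0,0,0)$&$(3;1,1,1,1)$&$(5;-2,-1,-1,-1)$\\
VII&$(3;1,1,1,1)$&$(4;0,-1,-1,-1)$&$(3;-1,0,0,0)$
\end{tabular}
\end{center}
In each pattern $\sum n=10$ and $\sum c=0$, and each pair satisfies
\begin{equation}\label{eq:pair}
|c|\equiv3n\bmod5,\qquad c(a)^2=n^2/5-n+2.
\end{equation}
(The patterns describe decompositions of a bianticanonical curve on the quintic del Pezzo surface into rational curves.)

A \emph{configuration} consists of two patterns, partitions $P=\bigsqcup C_i$ and $Q=\bigsqcup D_i$ with the sizes $n$ of the first and second pattern, and distinct marked points $p_j\in P$, $q_j\in Q$. There is one $q_j$ for each printed coordinate of $c$ in the first pattern, and one $p_j$ for each in the second. Every part must contain an unmarked point. We record which parts contain the marks. For example, $\cf{I,III}{122,3332}$ means $p_1\in C_1$, $p_2,p_3\in C_2$, $q_1,q_2,q_3\in D_3$ and $q_4\in D_2$.

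The unmarked points of a part form a \emph{block}. Let $W$ be the product of the symmetric groups of the blocks, and let $\rho=\sum(\#B-1)$, summed over the blocks $B$. Using the vector $c$ of the part in question, put
\[
u_i=1_{C_i}+\sum c_jq_j,\qquad w_i=1_{D_i}-\sum c_jp_j.
\]
Let $\Pi\subset\LL$ be spanned by these vectors and $e_1,e_2$.

Choose a centre in each block. On a part $C_i$ with pair $(n;c)$, let $\xi$ send the $n-1$ points other than the centre to distinct $a_j$, with $\xi(p_j)=a_j$. On a part $D_i$, send them to distinct $-b_j$, with $\xi(q_j)=-b_j$. Define $\xi$ on the centres by $\xi(1_{C_i})=c(b)$ and $\xi(1_{D_i})=c(a)$, and let $\xi$ ignore $s$ and $t$.

\begin{lemma}\label{lem:config}
The lattice $S''=\Pi^\perp$ is positive definite, with dual $\LL/\Pi$. The map $\xi$ and the group $W$ define free data on $S''$, with $\|\xi\|^2=24$.
\end{lemma}
\begin{proof}
By \eqref{eq:pair}, the residue $|c'|-2|c|$ modulo $5$ of the image of a point is $-2$ on $P$ and $-1$ on $Q$. Hence $\xi(\LL)\subset E_8$. The same equation shows that the squares of the images of the points of a part of size $n$ add up to $6n/5$. So $\|\xi\|^2=24$.

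The difference of the centre and another point of its part has image of square $c(a)^2+n+2-n^2/5=4$. The difference of two other points has image of square $2$. So each block gives a star.

The $a_j$ and $b_j$ are independent, so the $W$-invariant part of $\ker\xi$ is spanned over $\mathbf Q$ by $\Pi$. The values on the blocks show that $\Pi$ is primitive. Finally, $S''$ is positive definite because $e_1,e_2\in\Pi$.
\end{proof}

Let $\bar y$ be the $W$-average of $y\in\LL$, and let $h(y)$ be the average of $\xi(y')^2$ over $y'\in Wy$. The roots of a block of size $n$ have average $2+4/n$. Therefore
\begin{equation}\label{eq:h}
h(y)=\xi(\bar y)^2+\sum_B\Bigl(1+\frac2{\#B}\Bigr)\sum_{e\in B}(y(e)-\bar y(e))^2 .
\end{equation}
For $y$ primitive in $\LL/\Pi$, we have $g(y)\geq1$ exactly when $h(y)>2$.

\subsection{Passing to larger lattices}
Call a list of vectors of $\LL$ \emph{admissible} if their images in $\LL/\Pi$ are primitive and are not roots of $W$, and if the orbit $\pm Wy$ of each member $y$ contains at most $g(y)$ members of the list.

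Let $x_1,\dots,x_e\in\LL$, with $e\geq0$, have square $4$. Assume that the functionals $\frac12(x_i,\cdot)$ map $\Pi$ onto $\Z^e$. Let $V$ be the kernel, and assume that $S'=V^\perp$ is positive definite.

\begin{proposition}\label{prop:chain}
Suppose that $x_1,\dots,x_e,y_1,\dots,y_f$ is admissible. If a form of type $(k,m)$ on $L(S')$ vanishes to order at least $a_j$ along $y_j^\perp$, then $k\geq(12+\rho)m+\sum a_j$.
\end{proposition}
\begin{proof}
Choose $\ell_j\in\Pi$ with $(x_i,\ell_j)=2\delta_{ij}$, and put $S_i=(V+\Z\ell_1+\dots+\Z\ell_i)^\perp$. Then $S_0=S'$ and $S_e=S''$. Take successive quasi-pullbacks to the $L(S_i)$, and let $o_i$ be the order of vanishing along $\ell_i^\perp$ at step $i$.

We have $x_i\in S_{i-1}$. So $\ell_i$ and $\ell_i-x_i$ have the same class and the same square in $S_{i-1}^\vee$, and both are primitive. By Eichler's criterion, the form on $L(S_{i-1})$ also vanishes to order $o_i$ along $(\ell_i-x_i)^\perp$. The final form on $L(S'')$ therefore has type $(k+\sum o_i,m)$, and vanishes to order at least $o_i$ along $x_i^\perp$ and at least $a_j$ along $y_j^\perp$. Corollary~\ref{cor:weight} and admissibility give
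\[
k+\sum o_i\geq(12+\rho)m+\sum o_i+\sum a_j.\qedhere
\]
\end{proof}

A \emph{datum for $d$} is a configuration with an admissible list as above, together with a basis $r_1,r_2,r_3,\ell$ of $V$ such that $r_1,r_2,r_3$ span $M_d$ as in \S\ref{s:basic}. For a form $F$ of type $(k,m)$ on $L_d$, write $a(y)$ for its order along $y^\perp$. Applying Proposition~\ref{prop:chain} to the quasi-pullback of $F$ to $\ell^\perp$ gives
\begin{equation}\label{eq:main}
k+a(\ell)\ \geq\ (12+\rho)m+\sum_j a(y_j).
\end{equation}
Suppose that $z\in M_d^\perp$ satisfies $z^2=4$ and $(z,\ell)=2$, and that $\ell-z$ is one of the $y_j$. Then $a(\ell-z)=a(\ell)$ by Eichler's criterion, and these two terms cancel in \eqref{eq:main}.

\section{Constructing curves: specifics}\label{s:spec}

\begin{proposition}\label{prop:upper}
The variety $\M_d$ is uniruled if $d\leq82$ or $d\in\{90,92,108,112\}$. It is not of general type if $d\in\{96,104,106,124\}$, and $\kappa(\M_d)\leq0$ if $d\in\{84,88,98\}$.
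\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:upper}]
Combine Propositions~\ref{prop:lower} and~\ref{prop:upper}. Every $d$ not listed in (1) occurs in (2)--(5), so $\M_d$ has nonnegative Kodaira dimension and is not uniruled.
\end{proof}

The rest of the paper proves Proposition~\ref{prop:upper}. We print the data with the following conventions.
\begin{itemize}
\item We write $u=u_1$. If the second pattern is I or II, we write $w=w_2$.
\item In a vector, $nC_i$ or $nD_i$ denotes a sum of $n$ distinct points of the block in that part.
\item If only $r_3$ is given, then $r_1=e_1$ and $r_2=e_2$.
\item An entry $z$ is as after \eqref{eq:main}, and means that $\ell-z$ belongs to the list.
\end{itemize}
Squares, products and labels are computed directly from the definition of $\LL$.

Admissibility is checked as follows. On each block, the values of every listed vector differ by at most $1$, so none is a root of $W$. Say that a vector \emph{splits} the blocks on which it is not constant. A split block contributes at least $1$ to \eqref{eq:h}, with equality only if it has two points. Hence $h>2$ for a vector that splits three blocks, or two blocks that do not both have size two. For every other vector we print $h$ in square brackets.

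A vector that splits a block has product $1$ with a root of $S''$, so it is primitive. The listed vectors that split no block have $\xi(y)^2=4$, so they are primitive too. Finally, the vectors of one list split different sets of blocks, so their orbits are distinct. There are three exceptions to this, marked $(*)$. In each, two members split the same blocks and have $g=2$.

\subsection{Analysis: the uniruled cases}\label{ss:uni}
First take the patterns (I,I), (I,II) or (II,II), with $p_2\in C_2$ and $q_2\in D_1$. Put
\[
r_3=u+w,\qquad\ell=u,\qquad z=C_1-p_2+q_2-D_2.
\]
Let $c$ and $c'$ be the vectors of the parts $C_1$ and $D_1$. Then
\[
d=d_0+8\sum_{p_j\in C_1}c'_j+8\sum_{q_j\in D_2}c_j,
\]
where $d_0=16,26,36$ respectively. Each sum can take any value in $\{0,\dots,4\}$ for pattern I, and in $\{-1,0\}$ for pattern II. The vector $z$ splits two blocks. They both have size two only for $d=80$, and then $h(z)=3$. As $\rho\geq8$, we get $k\geq20m$ for
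\[
d=16,24,\dots,80,\qquad d=18,26,\dots,58,\qquad d=20,28,36.
\]

The next data have $\rho=8$, so they also give $k\geq20m$.
\begin{description}
\item[$d=44,\ 60$] $\cf{I,III}{122,3332}$ and $\cf{I,III}{222,3332}$; $r_3=u+2w_1+w_2$, $\ell=w_1$,\\
$x=C_1+C_2-D_1-q_1-q_2-q_3$, \ $z=C_1+C_2+p_2+p_3+2D_1$.
\item[$d=52,\ 68$] $\cf{I,III}{122,3322}$ and $\cf{I,III}{222,3322}$; $r_3,\ell,z$ as for $d=44$,\\
$x=2C_2-D_1-D_3-q_1-q_2$ [$4$ for $d=68$].
\item[$d=66,\ 82$] $\cf{I,III}{211,2333}$ and $\cf{I,III}{211,2233}$; $r_3=u+w_1+2w_2$, $\ell=w_2$,\\
$x=C_1+3C_2+2D_1$, \ $z=3C_2+p_1+2D_2$ [$3$ for $d=82$].
\item[$d=74,\ 90$] $\cf{I,III}{111,1223}$ and $\cf{I,III}{111,1222}$; $r_3=u+w_1+2w_2$, $\ell=w_1+w_2$,\\
$x=C_1+C_2+p_2+p_3+D_1+q_1$, \ $z=4C_2+D_1+D_2$ [$\frac{14}5$ for $d=90$].
\item[$d=76$] $\cf{I,I}{1122,2211}$; $r_1=e_2$, $r_2=(u+w;6,0)$, $r_3=u$, $\ell=-e_1$,\\
$z=(w-p_1-q_2-D_1-D_2;2,0)$.
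\end{description}

For $d=92,108,112$ we combine two data. By Eichler's criterion, $a(y)$ depends only on the label of $y$ in these cases.
\begin{description}
\item[$92$a] $\cf{I,I}{1112,2221}$, $\rho=8$; $r_3=2u-w$, $\ell=u$ with label $\lb{7,11}$.
\item[$92$b] $\cf{I,IV}{1221,1123}$, $\rho=7$; $r_3=u+w_1-w_2$, $\ell=w_1$,\\
$x=p_3-C_1+D_3-q_3$ [$\frac{10}3$], \ $z=C_2-p_1+D_1-q_4$,\\
$y=u+p_3-p_1+D_1-q_3$ [$3$] with label $\lb{7,11}$.
\item[$108$a] $\cf{I,I}{1112,2211}$, $\rho=8$; $r_3=2u-w$, $\ell=u$ with label $\lb{7,12}$.
\item[$108$b] $\cf{I,V}{1122,3331}$, $\rho=7$; $r_1=e_2$, $r_2=(u-w_1-2w_2;-8,0)$, $r_3=(w_1;-1,1)$,\\
$\ell=(w_2;2,0)$, \ $x=(u+C_2+2D_1+D_3;-2,0)$, \ $z=(w_2+D_3-D_1;2,0)$ [$4$],\\
$y=2D_1+D_2+D_3+q_4$ [$\frac52$] with label $\lb{7,12}$.
\item[$112$a] $\cf{I,I}{1122,2211}$, $\rho=8$; $r_1=e_2$, $r_2=(u+w;6,0)$, $r_3=(u-w;-2,0)$,\\
$\ell=(u;3,1)$ with label $\lb{3,6}$, \ $y=q_1-D_2$ [$\frac83$] with label $\lb{4,8}$.
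\item[$112$b] $\cf{IV,IV}{1312,1123}$, $\rho=6$; $r_3=u_1-u_2+w_1-w_2$, $\ell=u_1$ with label $\lb{4,8}$,\\
$x_1=p_1+p_2+p_3+C_3+D_2+D_3$ [$\frac{10}3$], \ $x_2=C_3-p_4+D_2-q_4$ [$\frac{10}3$] $(*)$,\\
$y_1=C_1+D_1+q_1+q_2$ [$\frac52$], \ $y_2=p_3+D_3+q_1+q_2$ [$4$], both with label $\lb{3,6}$.
\end{description}
For $d=92$ and $108$, inequality \eqref{eq:main} gives $k+a\geq20m$ and $k\geq19m+a$, with the same $a$. Hence $2k\geq39m$. For $d=112$ it gives
\[
k+a\lb{3,6}\geq20m+a\lb{4,8},\qquad k+a\lb{4,8}\geq18m+2a\lb{3,6}.
\]
Twice the first inequality plus the second gives $3k\geq58m$. By Lemma~\ref{lem:slope}, $\M_d$ is uniruled in all the cases so far.

The remaining discriminants are $d\le12$. For $4\mid d$, the sublattice $\lb{r_1,r_2,2v}$ of $M_d$ is $M_{4d}$. For any $d$, the sublattice $\lb{r_1,r_2,3r_3}$ is $M_{9d}$. An inclusion of finite index gives a dominant map of the quotients by the stable orthogonal groups. So these cases follow from those already treated.

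\subsection{Analysis: $d=96,104,106,124$}
All of the following data have $\rho=7$.
\begin{description}
\item[$96$] $\cf{I,VII}{1222,2213}$; $r_3=u+w_1-w_2$, $\ell=-w_2$,\\
$x=C_2-p_1+D_1-q_4$ [$\frac72$], \ $z=C_2+p_1-D_2-q_1-q_2-q_3$ [$\frac72$].
\item[$104$] $\cf{I,V}{1222,2133}$; $r_3=u+w_1+2w_2$, $\ell=w_2$,\\
$x=2C_2+p_1+p_2+2D_1$ [$4$], \ $z=C_2+p_2+p_3+p_4+D_2+D_3$.
\item[$106$] Configuration and $x$ as for $96$; $r_1=(3u+3w_1+w_2;0,14)$, $r_2=e_1$,\\
$r_3=(u+w_1;1,6)$, \ $\ell=-e_2$, \ $z=(C_1-2D_3-w_2;0,2)$ [$\frac52$].
\item[$124$a] $\cf{I,VI}{2211,3332}$; $r_1=(3u+4w_1-5w_2;-21,0)$, $r_2=e_2$, $r_3=u+2w_1+2w_2$,\\
$\ell=(u+w_1-3w_2;-10,0)$ with label $\lb{\frac{13}2,\frac{25}2}$, \ $x=(3C_1-D_3-u;2,0)$ [$4$],\\
$y=(2C_1-2D_1-2D_3+w_1-2w_2;-5,0)$ [$\frac83$] with label $\lb{\frac52,\frac{11}2}$.
\item[$124$b] Configuration, $r_1$ and $r_2$ as for $108$b; $r_3=(3u-2w_2;-11,-1)$,\\
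$\ell=(w_1+w_2;3,1)$ with label $\lb{\frac52,\frac{11}2}$, \ $x=(w_2+D_3-D_1;2,0)$ [$4$],\\
$y=\ell+q_1-D_3$ [$3$] with label $\lb{\frac{13}2,\frac{25}2}$.
\end{description}
The first three give $k\geq19m$ directly. For $d=124$, all four labelled vectors have odd product with $r_1$. So the orders $a$ cancel when we add the two inequalities, and again $k\geq19m$. By Lemma~\ref{lem:slope}, these four varieties are not of general type.

\subsection{Analysis: $d=84,88,98$}\label{ss:zero}
Let $\Phi=\Phi_\eta$ be the form of weight $19$ from \S\ref{s:emb}. Let $F$ have type $(19m,m)$, with $m$ even. It suffices to show that $f=F/\Phi^m$ has no poles, since it is then constant by Koecher's principle. Every pole lies on a divisor $\ell^\perp$, with $\ell$ primitive and $\delta<2d$, on which $\Phi$ vanishes. We first remove the poles with large $\delta$, and then the others.

\medskip\noindent\emph{Step 1.} Each class has a label with $j\leq d/8$. The least positive values of $(x,\eta)$ in \eqref{eq:mult} are as follows.
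\[
\begin{array}{c|ccccccccc}
x^2&0&1/2&1&2&5/2&3&4&9/2&5\\\hline
d=84&4&9/2&6&8&17/2&9&10&21/2&11\\
d=88&4&5&6&8&9&10&10&11&11\\
d=98&4&5&13/2&8&9&21/2&11&23/2&23/2
\end{array}
\]
So the zeros of $\Phi$ with $2d>\delta>105$, $112$, $124$ respectively all occur in the following list of pairs $(\delta,\operatorname{ord}\Phi)$:
\begin{equation}\label{eq:list}
\begin{aligned}
d=84:&\quad(129,1),\ (108,2),\ (104,3);\\
d=88:&\quad(120,2),\ (132,2),\ (128,1);\\
d=98:&\quad(157,1),\ (145,1),\ (125,3),\ (101,3),\ (136,1),\ (132,2).
\end{aligned}
\end{equation}
We show, in the order listed, that every such $F$ has order at least $m\cdot\operatorname{ord}\Phi$ along these divisors. For each listed $\delta$, the classes form one orbit under the isometries of the discriminant form. These isometries lift to $O^+(L_d)$, which permutes the forms of type $(19m,m)$. So it suffices to treat one class for each $\delta$.

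We begin with $d=98$ and $\delta=157,145,125,101$, for which we apply Proposition~\ref{prop:chain} directly. For the first two, take $\cf{I,III}{222,3322}$ and $\cf{I,III}{122,3322}$, with $x=(w_2+q_1-D_3;2,0)$ [$3$] and $\rho=8$. For the last two, take the configurations of \S\ref{ss:uni} for discriminants $42$ and $26$, with no $x$ and with $\rho=10$.

In each case $S'$ has cyclic discriminant group of order $\delta$. It has a generator of square $\epsilon/\delta$, where $\epsilon=242,218,-42,-26$ respectively. With the same sign convention, $\ell^\perp\subset L_{98}$ has a generator of square $-98/\delta$. Since $-98\epsilon$ is a square modulo $\delta$, we have $L(S')\cong\ell^\perp$. Hence $a(\ell)\geq(\rho-7)m$, as required.

For the other pairs we use \eqref{eq:main}, which now reads $a(\ell)\geq(\rho-7)m+\sum a(y_j)$. Each entry below is headed by $d$ and the value of $\delta$ for $\ell$.
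\begin{description}
\item[$84,\ 129$] $\cf{I,III}{212,2213}$, $\rho=8$; $r_3=u+2w_1+w_2$, $\ell=w_1$, $x=C_2-p_2+D_2-q_4$.
\item[$84,\ 108$] $\cf{I,V}{1122,3331}$, $\rho=7$; $r_3=u+2w_1+w_2$, $\ell=w_1$, $x=p_3-C_1+D_2-q_2$,\\
$y_1=C_1+p_1+q_4$ [$\frac83$], \ $y_2=p_1-D_2-D_3$ [$\frac52$], both with $\delta=129$.
\item[$84,\ 104$] $\cf{I,III}{222,3322}$, $\rho=8$; $r_1=(u-w_1;0,5)$, $r_2=e_1$, $r_3=w_2-w_1$, $\ell=w_2$,\\
$x=(u+p_2+D_1+D_2+D_3;0,2)$, \ $y_1=y_2=D_1-D_2$ [$3$] $(*)$ with $\delta=129$.
\item[$88,\ 120$] $\cf{II,V}{1122,33}$, $\rho=9$; $r_1=(u-w_1+w_2;0,5)$, $r_2=e_1$,\\
$r_3=(2w_1+w_2;0,-2)$, \ $\ell=(w_1;1,-1)$, \ $x=(u-p_1+D_2+D_3;0,2)$.
\item[$88,\ 132$] $\cf{I,VI}{2211,3332}$, $\rho=7$; $r_1=(u-w_1;0,5)$, $r_2=e_1$, $r_3=(2w_1+w_2;0,-1)$,\\
$\ell=w_1$, \ $x=(u+C_2+D_1+2D_3;0,2)$, \ $y=C_2-p_1$ [$\frac83$] with $\delta=120$.
\item[$88,\ 128$] $\cf{IV,IV}{1312,1123}$, $\rho=6$; $r_3=u_2-u_1+2w_1+w_2$, $\ell=w_1-u_1$,\\
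$x_1=2C_1-D_2-D_3-q_3-q_4$ [$\frac{10}3$], \ $x_2=C_3-p_4+D_2-q_4$ [$\frac{10}3$] $(*)$,\\
$y=w_1+w_2-u_1-C_3-3D_2$ [$4$] with $\delta=132$.
\item[$98,\ 136$] $\cf{I,III}{222,3322}$, $\rho=8$; $r_3=u+w_1+2w_2$, $\ell=w_2$,\\
$x=2D_1+2D_2-C_1-p_1$ [$\frac{18}5$].
\item[$98,\ 132$] $\cf{I,VII}{1222,2213}$, $\rho=7$; $r_1=(u+2w_2;7,1)$, $r_2=(w_1;-2,3)$, $r_3=e_1$,\\
$\ell=w_2$, \ $x=(w_1+w_2+2C_1+C_2-D_2;0,2)$,\\
$y_1=(C_1-2D_3;1,2)$ [$\frac52$] with $\delta=145$,\\
$y_2=D_1+D_2+q_1+q_2+q_3$ [$\frac52$] with $\delta=157$.
\end{description}
In every case the bound obtained is the one required. So $f$ has no pole along the divisors in \eqref{eq:list}.

\medskip\noindent\emph{Step 2.} For a class $\gamma\in L_d^\vee/L_d$, let $\nu_\gamma=\delta/d\in(0,2]$ be congruent to $-\gamma^2$ modulo $2$. Let $\mu_\gamma\geq0$ be the pole order of $f$ along $\ell^\perp$ for primitive $\ell\in\gamma$ of square $-\nu_\gamma$. By Step 1, $\mu_\gamma$ can be nonzero only for the following values of $\delta$, where exponents count classes:
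\begin{align*}
d=84:&\quad105^2,\,96^2,\,89^8,\,84,\,80^4,\,68^4,\text{ and }\delta\leq56;\\
d=88:&\quad112^2,\,96^2,\,88^3,\,84^2,\,76^6,\,72^6,\,68^2,\text{ and }\delta\leq52;\\
d=98:&\quad124^2,\,117^2,\,108^2,\,104^2,\,97^2,\,96^2,\,89^2,\,80^2,\,76^2,\,73^2,\,69^2,\,68^2,\,61^2,\text{ and }\delta\leq52.
\end{align*}
All of these classes have $\nu_\gamma<1.28$.

Suppose that $\ell_0$, of class $\gamma_0$, defines a pole, and put $L'=\ell_0^\perp$. Normalize the Baily--Borel degree of divisors for $L'$ so that the divisor of a meromorphic form has degree equal to its weight. By \cite[Theorem I]{Ku} and \cite{BK}, the sum of the divisors $y^\perp$, over all $y\in L'^\vee$ of square $-\nu$ in a given class, has degree
\[
\frac{(2\pi)^{10}(\nu/2)^9}{9!\,\sqrt{|\det L'|}}\prod_p\alpha_p,
\]
where the $\alpha_p$ are the local densities. By Eichler's criterion we may take $\ell_0$ orthogonal to $E_8(-1)^2$. Then $L'\otimes\Z_p$ splits off $U^8$, which gives $\alpha_p\leq(1-p^{-8})/(1-p^{-7})$. Since $(2\pi)^{10}\zeta(7)/(9!\,\zeta(8))<266$, the degree is at most $266\,(\nu/2)^9/\sqrt{d\nu_{\gamma_0}}$.

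The leading coefficient of $f$ along $\ell_0^\perp$ is a meromorphic form of weight $-\mu_{\gamma_0}$. Its polar divisor thus has degree at least $\mu_{\gamma_0}$. This divisor is bounded by the traces of the other poles of $f$. The vectors $\ell\in\gamma$ of square $-\nu_\gamma$ with $(\ell,\ell_0)=b$ project injectively into one class of $L'^\vee$, and their images have square $-\nu_\gamma+b^2/\nu_{\gamma_0}$. Put $\theta_\gamma=\mu_\gamma\sqrt{\nu_\gamma}$. As $\pm\ell$ define the same divisor, we obtain
\begin{equation}\label{eq:vol}
\theta_{\gamma_0}\leq\sum_\gamma\omega_\gamma\,\sigma_{\gamma_0,\gamma}\,\theta_\gamma,
\end{equation}
where
\[
\omega_\gamma=\frac{133}{\sqrt{2d}}\Bigl(\frac{\nu_\gamma}2\Bigr)^{17/2},\qquad
\sigma_{\gamma_0,\gamma}=\sum_{b\in(\gamma_0,\gamma)+\Z}\max\Bigl(0,\,1-\frac{b^2}{\nu_{\gamma_0}\nu_\gamma}\Bigr)^9.
\]
Comparison with $\sum_b e^{-5.48b^2}$, which is largest when $b$ runs over $\Z$, shows that $\sigma_{\gamma_0,\gamma}<1.009$.

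The sum of $\omega_\gamma$ over the remaining classes is less than $0.76$ for $d=88$, and less than $0.975$ for $d=98$. Taking $\theta_{\gamma_0}$ maximal in \eqref{eq:vol} shows that $f$ has no poles in these two cases.

For $d=84$, the sum of $\omega_\gamma$ is less than $0.38$ over the classes with $\delta=105$, less than $0.373$ over those with $\delta=89$, and less than $0.303$ over the rest. Let $\theta$ be the value of $\theta_\gamma$ for $\delta=105$, and let $\theta'$ be the maximum over the other classes. A class with $\delta=105$ has order $4$, and its product with every class of odd $\delta$ is $\pm\frac14$. For such pairs $\sigma<0.72$. So \eqref{eq:vol} gives
\[
\theta\leq0.72\,(0.38\,\theta+0.373\,\theta')+0.306\,\theta',\qquad
\theta'\leq1.009\,(0.38\,\theta+0.676\,\theta').
\]
The first inequality gives $\theta\leq0.8\,\theta'$, and the second then gives $\theta'\leq0.99\,\theta'$. Hence $\theta=\theta'=0$, and $f$ has no poles. This completes the proof of Proposition~\ref{prop:upper}. \qed

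\begin{thebibliography}{BBFW}
\bibitem[Ao]{Ao} H. Aoki, \emph{Estimating Siegel modular forms of genus 2 using Jacobi forms}, J. Math. Kyoto Univ. 40 (2000).
\bibitem[BBFW]{BBFW} I. Barros, P. Beri, L. Flapan, B. Williams, \emph{Cones of Noether--Lefschetz divisors and moduli spaces of hyperk\"ahler manifolds}, arXiv:2407.07622.
\bibitem[BFZ]{BFZ} I. Barros, L. Flapan, R. Zuffetti, \emph{Extremal divisors on moduli spaces of K3 surfaces}, arXiv:2504.16730.
\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).
\bibitem[BK]{BK} J. H. Bruinier, M. Kuss, \emph{Eisenstein series attached to lattices and modular forms on orthogonal groups}, Manuscripta Math. 106 (2001).
\bibitem[DIM]{DIM} O. Debarre, A. Iliev, L. Manivel, \emph{Special prime Fano fourfolds of degree 10 and index 2}, arXiv:1302.1398.
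\bibitem[FMW]{FMW} R. Friedman, J. Morgan, E. Witten, \emph{Vector bundles and F theory}, Comm. Math. Phys. 187 (1997).
\bibitem[GHS07]{GHS07} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. 169 (2007).
\bibitem[GHS13]{GHS13} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{Moduli of K3 surfaces and irreducible symplectic manifolds}, Handbook of Moduli I (2013).
\bibitem[Ku]{Ku} S. Kudla, \emph{Integrals of Borcherds forms}, Compositio Math. 137 (2003).
\bibitem[Ma]{Ma} S. Ma, \emph{Irregular cusps of orthogonal modular varieties}, arXiv:2101.02950.
\bibitem[Ni]{Ni} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem[Pet]{Pet} A. Peterson, \emph{Modular forms on the moduli space of polarised K3 surfaces}, arXiv:1511.06887.
\bibitem[Pe]{Pe} J. Petok, \emph{Kodaira dimension of moduli of special $K3^{[2]}$-fourfolds of degree 2}, arXiv:1911.03435.
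\bibitem[Sh]{Sh} T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli 39 (1990).
\bibitem[St]{St} G. Staglian\`o, \emph{On some families of Gushel--Mukai fourfolds}, arXiv:2002.07026.
\end{thebibliography}
\end{document}
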